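\documentclass[oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\reach}{reach}

\begin{document}

\title[Convergence of MCF with a Conical End]{A Short Proof of the Convergence of Mean Curvature Flow with a Conical End}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Guo proved that an immortal mean curvature flow with a conical end of small entropy converges, after rescaling, to a stable expander. We give a short proof, in which one application of the maximum principle to a squared distance function shows that the rescaled flow is Cauchy in the Hausdorff metric.
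\end{abstract}

\maketitle

\section{Introduction}

A \textbf{mean curvature flow} (MCF) is a family $\{\Sigma_t\}_{t\in I}$ of smooth, properly embedded, oriented hypersurfaces in $\R^{n+1}$ whose normal velocity is the mean curvature vector:
\[
(\partial_tX)^{\perp}=\vec H_{\Sigma_t}.
\]
As usual, its space-time track is understood to be smooth and properly embedded in $\R^{n+1}\times I$.

The Gaussian areas of a hypersurface $\Sigma$ and its \textbf{entropy}, defined by Colding and Minicozzi in \cite{CM}, are
\[
F_{P,t}(\Sigma)=\int_\Sigma\Phi_{P,t}\,d\cH^n,\qquad E[\Sigma]=\sup_{P\in\R^{n+1},\,t>0}F_{P,t}(\Sigma),
\]
where $\Phi_{P,t}(X)=(4\pi t)^{-n/2}e^{-|X-P|^2/4t}$. Hyperplanes have entropy one. Rigid motions and dilations leave the entropy unchanged, and MCF does not increase it (cf. \cite{H}).

We are concerned with flows that exist for all time. A hypersurface $\Gamma$ is an \textbf{expander} if $\{\Gamma_t=\sqrt t\,\Gamma\}_{t>0}$ is a MCF. By \cite{EH1} and \cite{S}, expanders describe the long time behavior of asymptotically conical Lipschitz graphs. Without the graphical assumption, several expanders may come out of one cone (cf. \cite{AIC}). Guo showed that convergence still holds when the cone has small entropy. Our purpose is to give a simple proof of that result, which is the following theorem (see Theorem 1.1 in \cite{G}).

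\begin{thm}\label{main}
For every $\kappa>0$ there is $\epsilon=\epsilon(n,\kappa)>0$ for which the following holds.

Let $\{\Sigma_t\}_{0\le t<\infty}$ be a MCF in $\R^{n+1}$. Assume that $\Sigma_0$ is asymptotic to a regular cone $\cC$ (see Definition \ref{conical}) and that $E[\cC]<1+\epsilon$. Then there are a time $T>0$ and an expander $\Gamma$ asymptotic to $\cC$ such that, for all $t\ge T$, the second fundamental form satisfies
\begin{equation}\label{curvature}
\sqrt t\,\|A_{\Sigma_t}\|_{L^\infty}\le\kappa
\end{equation}
and $\frac1{\sqrt t}\Sigma_t$ is the normal graph of a function $u_t$ over $\Gamma$. Moreover, $\|u_t\|_{L^\infty}\le(T/t)^{1/4}$, and $\|\nabla_\Gamma^ku_t\|_{L^\infty}\to0$ as $t\to\infty$ for every $k$.
\end{thm}

Here is the idea. For large $t$, the hypersurface $\Sigma_t$ has a tubular neighborhood much wider than $\sqrt t$ and lies within $\frac12\sqrt t$ of the cone. Two flows with these properties drift apart no faster than $t^{1/4}$. Both properties are inherited by every dilate $\lambda^{-1}\Sigma_{\lambda^2t}$ with $\lambda\ge1$. Comparing the flow with its dilates therefore gives
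\begin{equation}\label{cauchy}
d_H\Big(\frac1{\sqrt t}\Sigma_t,\frac1{\sqrt{t'}}\Sigma_{t'}\Big)\le\Big(\frac Tt\Big)^{1/4}\qquad\text{for }t'\ge t\ge T,
\end{equation}
where $d_H$ is the Hausdorff distance. This single inequality yields the existence of the limit, its self-similarity, and uniform convergence on the whole space.

The same comparison proves Guo's stability theorem (Theorem 1.2 in \cite{G}). There $\Gamma$ is shown to be isolated among the expanders asymptotic to $\cC$; we obtain uniqueness.

\begin{thm}\label{stability}
Let $\kappa$ and $\epsilon$ be as in Theorem \ref{main}, and let $\Gamma$ be an expander asymptotic to a regular cone $\cC$ with $E[\cC]<1+\epsilon$. Then $\|A_\Gamma\|_{L^\infty}\le\kappa$, and no other expander is asymptotic to $\cC$.

In addition, for every $\Lambda>0$ there is $\delta=\delta(n,\kappa,\Lambda)>0$ for which the following holds. If $v\in C_c^\infty(\Gamma)$ satisfies
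\[
\|\nabla_\Gamma^2v\|_{L^\infty}\le\Lambda,\qquad\|\nabla_\Gamma v\|_{L^\infty}+\|v\|_{L^\infty}\le\delta,
\]
then the MCF $\{\tilde\Sigma_t\}$ that equals the normal graph of $v$ at $t=1$ exists for all $t\ge1$. Each $\frac1{\sqrt t}\tilde\Sigma_t$ is the normal graph of a function $w_t$ over $\Gamma$, and $\|\nabla_\Gamma^kw_t\|_{L^\infty}\to0$ as $t\to\infty$ for every $k\ge0$.
\end{thm}

The proof in \cite{G} first shows that conical ends persist along the flow, using pseudolocality and Allard's theorem. It then studies the quasilinear equation of one flow as a graph over another, by H\"older gradient estimates, Schauder estimates and a continuity argument. Finally it identifies the subsequential blow-downs and shows that they agree. None of these steps is needed here. We do keep three ideas from \cite{G}: the compactness argument in Lemma \ref{reach}, the comparison of Gaussian areas in Lemma \ref{entropy}, and the use of dilates of the flow, which appear there with $\lambda$ near one. That paper also has results that assume only \eqref{curvature} with $\kappa<1/\sqrt2$, and we do not address those.

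The closest earlier work in method is that of Hershkovits \cite{He1,He2} on flows out of compact Reifenberg sets. The $t^{1/4}$ separation estimate is his, as is the use of bounds on the curvature, the tubular neighborhood and the Hausdorff distance to obtain uniqueness. Proposition \ref{separation} is a noncompact version of his estimate, which we prove with the squared distance function of Ambrosio and Soner \cite{AS}. Uniqueness of expanders of small entropy is due to Yao \cite{Y}, who derived it from Guo's curvature bound and the degree theory and mountain-pass theorem of Bernstein and Wang. Topological results on expanders and cones of small entropy can be found in \cite{BW} and \cite{D}.

In Section \ref{sec:white} we state the classical results that we use and obtain the tubular neighborhood. Section \ref{sec:conical} verifies the two properties above, and Section \ref{sec:approach} contains the separation estimate. Both theorems are proved in Section \ref{sec:self}.

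\section{White's Regularity Theorem and the Reach}\label{sec:white}

This section recalls the monotonicity formula and White's theorem, and deduces from them that a flow of small entropy has a wide tubular neighborhood (see Lemma \ref{reach}).

For a properly immersed flow and $0\le t<t_0$, Huisken's monotonicity formula gives
\begin{equation}\label{huisken}
F_{P,t_0-t}(\Sigma_t)+\int_0^t\!\!\int_{\Sigma_s}\Big|\vec H+\frac{(X-P)^\perp}{2(t_0-s)}\Big|^2\Phi_{P,t_0-s}\,d\cH^nds\le F_{P,t_0}(\Sigma_0).
\end{equation}
No growth assumption is needed, since one may let the radius tend to infinity in the localized formula (cf. \cite{H} and Chapter 4 in \cite{E}). White's theorem \cite{Wh}, together with the interior estimates in Section 3 of \cite{EH2}, takes the following form.

\begin{thm}\label{white}
There are constants $\epsilon_0(n)>0$ and $C_k=C_k(n)$ such that every MCF $\{\Sigma_t\}_{0\le t\le t_1}$ with $E[\Sigma_0]\le1+\epsilon_0$ satisfies
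\[
|\nabla^kA_{\Sigma_t}|\le C_k\,t^{-(k+1)/2}\qquad\text{for }0<t\le t_1,\ k\ge0.
\]
\end{thm}

Below, $C_k$ may be enlarged from line to line. For a properly embedded hypersurface $\Sigma$ with unit normal $N$, we write $\reach\Sigma\ge\rho$ if the open balls $B_\rho(X\pm\rho N(X))$ miss $\Sigma$ for all $X\in\Sigma$. Equivalently,
\begin{equation}\label{twopoint}
2\rho\,|(Y-X)\cdot N(X)|\le|Y-X|^2\qquad\text{for all }X,Y\in\Sigma.
\end{equation}
In this case the principal curvatures satisfy $|k_i|\le1/\rho$; our sign convention is $\vec H=HN$ with $H=\sum k_i$. Each point at distance less than $\rho$ from $\Sigma$ is uniquely of the form $X+dN(X)$ with $X\in\Sigma$ and $|d|<\rho$. The signed distance $d$ is smooth there, its gradient is $Dd=N(X)$, and
\begin{equation}\label{hessian}
D^2d\ \text{ has eigenvalues }\ 0\ \text{(in the direction $N$)}\ \text{ and }\ \frac{-k_i}{1-dk_i}
\end{equation}
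(cf. Section 14.6 in \cite{GT}). In particular, $D^2d$ has operator norm at most $2/\rho$ where $|d|\le\rho/2$.

For the rest of the paper we fix $\kappa>0$ and set
\[
L=\max\{100n,\ \sqrt n/\kappa\}.
\]
The next lemma determines the constant $\epsilon$ of Theorem \ref{main}.

\begin{lem}\label{reach}
There is $\epsilon=\epsilon(n,L)>0$, with $2\epsilon<\min\{\epsilon_0,1\}$, such that every MCF $\{\Sigma_t\}_{0\le t\le t_1}$ with $E[\Sigma_0]\le1+2\epsilon$ satisfies
\[
\reach\Sigma_t\ge2L\sqrt t,\qquad d_H(\Sigma_t,\Sigma_0)\le\frac{\sqrt t}{100}\qquad\text{for }0<t\le t_1.
\]
\end{lem}

\begin{proof}
The first bound gives $|H|\le1/(200\sqrt t)$, and the second follows by integration. Suppose that the first bound fails for every $\epsilon$. After dilating and translating, we get flows $\{\Sigma^i_t\}_{0\le t\le1}$ with $E[\Sigma^i_0]\le1+1/i$ and points $O,Y_i\in\Sigma^i_1$ such that
\begin{equation}\label{bad}
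4L\,|Y_i\cdot N_i(O)|>|Y_i|^2.
\end{equation}
In particular $|Y_i|<4L$. The entropy bound controls the area in balls, and Theorem \ref{white} controls the curvature and its derivatives. Hence a subsequence converges smoothly on compact subsets of $\R^{n+1}\times[\frac12,1]$ to a properly immersed flow, whose Gaussian areas, counted with multiplicity, are at most one.

Take $P=O$ and $t_0=1$ in \eqref{huisken} for $\Sigma^i_t$, and let $t\nearrow1$. The first term tends to one because $O\in\Sigma_1^i$, so the double integral is at most $1/i$. The limiting flow thus satisfies $2(1-t)\vec H+X^\perp=0$. At $t=1$ this says $X^\perp=0$, so the final time-slice is a smoothly immersed cone, that is, a union of hyperplanes through $O$. By the bound on Gaussian areas it is one hyperplane with multiplicity one.

Consequently, for large $i$, the set $\Sigma^i_1\cap B_{4L}(O)$ lies in a single graph over $T_O\Sigma^i_1$ whose Hessian tends to zero. Taylor's theorem gives $|Y_i\cdot N_i(O)|=o(|Y_i|^2)$, contrary to \eqref{bad}.
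\end{proof}

\section{Asymptotically Conical MCF}\label{sec:conical}

We now turn to flows with a conical end. Only two facts about them are required: the entropy eventually becomes small (Lemma \ref{entropy}), and each time-slice is at a finite distance from the cone (Lemma \ref{finite}). They are combined in Proposition \ref{estimates}. The definitions are those of \cite{G}.

\begin{defn}\label{conical}
A \emph{regular cone} is a closed, dilation invariant set $\cC\subset\R^{n+1}$ such that $\cC\setminus\{O\}$ is a nonempty, smooth, embedded, oriented hypersurface. A hypersurface $\Sigma$ is \emph{asymptotic to} $\cC$ if
\begin{enumerate}
\item $R^{-1}\Sigma\to\cC$ in $C^\infty_{loc}(\R^{n+1}\setminus\{O\})$ as $R\to\infty$;
\item apart from compact subsets of each, $\Sigma$ is the normal graph over $\cC$ of a function $u$ with $|u(Z)|+|\nabla_\cC u(Z)|\to0$ as $|Z|\to\infty$.
\end{enumerate}
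\end{defn}

Throughout this section, $\{\Sigma_t\}_{0\le t<\infty}$ is a MCF and $\Sigma_0$ is asymptotic to a regular cone $\cC$.

\begin{lem}\label{entropy}
We have $\limsup_{t\to\infty}E[\Sigma_t]\le E[\cC]$.
\end{lem}

\begin{proof}
Fix $\eta>0$. Since $A_\cC$ decays at infinity, there is a compact set $K\subset\Sigma_0$ such that $\Sigma_0\setminus K$ is parametrized by $X=Z+u(Z)N_\cC(Z)$ with $|u|\le1$ and Jacobian at most $1+\eta$. From $|X-Z|\le1$ we get
\[
|X-P|^2\ge\frac{|Z-P|^2}{1+\eta}-\frac1\eta\qquad\text{for every }P\in\R^{n+1}.
\]
Therefore
\[
F_{P,s}(\Sigma_0)\le\frac{\cH^n(K)}{(4\pi s)^{n/2}}+(1+\eta)^{1+\frac n2}\,e^{\frac1{4\eta s}}\,F_{P,(1+\eta)s}(\cC).
\]
By \eqref{huisken}, $E[\Sigma_t]\le\sup_{P,\,s>t}F_{P,s}(\Sigma_0)$. Let $t\to\infty$ and then $\eta\to0$.
\end{proof}

\begin{lem}\label{finite}
For every $t\ge0$ we have $d_H(\Sigma_t,\cC)<\infty$.
\end{lem}

\begin{proof}
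By definition, $D=d_H(\Sigma_0,\cC)$ is finite. The function $|X-P|^2+2nt$ solves the heat equation along the flow and is proper, so its minimum does not decrease:
\begin{equation}\label{sphere}
\dist(P,\Sigma_t)^2\ge\dist(P,\Sigma_0)^2-2nt.
\end{equation}
Hence $\Sigma_t$ lies within $D+\sqrt{2nt}$ of $\cC$.

Conversely, let $\rho=D+\sqrt{2nt}+1$, and for $Z\in\cC$ consider the segment $\sigma=\{Z+sN_\cC(Z):|s|\le\rho\}$. If $|Z|$ is large, then $Z$ is the unique nearest point of $\cC$ to each point of $\sigma$, because the link of $\cC$ is compact and smooth. Thus $\sigma$ crosses the normal graph $\Sigma_0$ exactly once, transversally. Its endpoints are at distance at least $\rho-D>\sqrt{2nt}$ from $\Sigma_0$, so by \eqref{sphere} the flow avoids them up to time $t$. The mod $2$ intersection number of $\sigma$ with the flow is then constant, and $\Sigma_t$ meets $\sigma$. So $\dist(Z,\Sigma_t)\le\rho$ for all $Z\in\cC$ outside a compact set.
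\end{proof}

\begin{prop}\label{estimates}
If $E[\cC]<1+\epsilon$, there is $T>0$ such that for all $t\ge T$ and $k\ge0$,
\begin{equation}\label{star}
\reach\Sigma_t\ge L\sqrt t,\qquad d_H(\Sigma_t,\cC)\le\tfrac12\sqrt t,\qquad|\nabla^kA_{\Sigma_t}|\le C_k\,t^{-(k+1)/2}.
\end{equation}
In particular, \eqref{curvature} holds for $t\ge T$.
\end{prop}

\begin{proof}
By Lemma \ref{entropy}, $E[\Sigma_{T_1}]\le1+\epsilon$ for some $T_1>0$. Apply Lemma \ref{reach} and Theorem \ref{white} to the flow starting at time $T_1$. For $t\ge2T_1$ they give the first and third estimates, and also $d_H(\Sigma_t,\cC)\le\frac1{100}\sqrt t+d_H(\Sigma_{T_1},\cC)$. The last term is finite by Lemma \ref{finite}, so the second estimate holds for large $t$. Finally, $\sqrt t\,|A|\le\sqrt n/L\le\kappa$.
\end{proof}

\section{Approaching Property}\label{sec:approach}

The main step is the following separation estimate (cf. \cite{He1}, \cite{He2} and \cite{AS}). After proving it, we explain how closeness in the Hausdorff distance implies smooth closeness.

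\begin{prop}\label{separation}
Let $\{\Sigma_t\}_{t\ge T}$ and $\{\tilde\Sigma_t\}_{t\ge T}$ be MCFs, where $T>0$, and put $h(t)=\sup_{Y\in\tilde\Sigma_t}\dist(Y,\Sigma_t)$. If $\reach\Sigma_t\ge L\sqrt t$ and $h(t)\le\sqrt t$ for all $t\ge T$, then
\[
h(t)\le(t/T)^{1/4}\,h(T)\qquad\text{for all }t\ge T.
\]
\end{prop}

\begin{proof}
Let $d(\cdot,t)$ be the signed distance to $\Sigma_t$ and let $\phi=\frac12d^2$. This function is smooth near the track of $\{\tilde\Sigma_t\}$. At a point of $\tilde\Sigma_t$, let $k_i$ and $H$ be the curvatures of $\Sigma_t$ at the nearest point. Then $|dk_i|\le1/L\le\frac12$, and $\partial_t\phi=-dH$.

By \eqref{hessian}, the eigenvalues of $D^2\phi=Dd\otimes Dd+d\,D^2d$ are $1$ and the numbers $-dk_i/(1-dk_i)$, which are at most $1$. The trace of $D^2\phi$ over any hyperplane is thus at least the sum of these $n$ numbers. Along $\{\tilde\Sigma_t\}$ we obtain
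\begin{align*}
\Big(\frac d{dt}-\triangle_{\tilde\Sigma_t}\Big)\phi=\partial_t\phi-\operatorname{tr}_{T\tilde\Sigma_t}D^2\phi
&\le-dH+\sum_i\frac{dk_i}{1-dk_i}\\
&=d^2\sum_i\frac{k_i^2}{1-dk_i}\le\frac{4n}{L^2t}\,\phi\le\frac{\phi}{2t}.
\end{align*}
Hence, for every $\eta>0$, the function $t^{-1/2}\phi-\eta(|X|^2+2nt)$ is a subsolution of the heat equation along $\{\tilde\Sigma_t\}$. It tends to $-\infty$ as $|X|\to\infty$, uniformly on bounded time intervals. By the maximum principle it is at most $\frac12T^{-1/2}h(T)^2$. Now let $\eta\to0$.
\end{proof}

The next lemma is elementary. It will be used to write a hypersurface as a graph, both over the expander and over tangent planes of the cone.

\begin{lem}\label{crossing}
Suppose that $\reach\Sigma\ge\rho$ and that $S$ is a set with $d_H(S,\Sigma)\le h\le\rho/100$. Let $X\in S$, a unit vector $e$, and $r\ge\rho/10$ satisfy
\begin{equation}\label{transverse}
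\dist(X+se,S)\ge0.9\,|s|\qquad\text{for }|s|\le r.
\end{equation}
Then $X+se\in\Sigma$ for exactly one $s\in[-r,r]$. At this point $|s|\le2h$ and $|e\cdot N_\Sigma|\ge0.3$.
\end{lem}

\begin{proof}
At any intersection we have $0.9|s|\le h$, so it suffices to consider $|s|\le\rho/10$. Let $\psi(s)=d(X+se)$, where $d$ is the signed distance to $\Sigma$. Then
\[
|\psi(0)|\le0.01\rho,\qquad|\psi(\rho/10)|\ge0.09\rho-h\ge0.08\rho,\qquad|\psi''|\le2/\rho.
\]
By the mean value theorem, $|\psi'|\ge0.7$ somewhere, and hence $|\psi'|\ge0.3$ on the whole interval. As $0.3\cdot\rho/10>|\psi(0)|$, the function $\psi$ has exactly one zero. At that zero, $\psi'=e\cdot N_\Sigma$.
\end{proof}

\begin{cor}\label{graph}
Suppose that $\Gamma$ and $\Sigma$ both have reach at least $L$ and satisfy $|\nabla^kA|\le C_k$ for all $k$. If $h=d_H(\Gamma,\Sigma)\le1$, then $\Sigma$ is the normal graph over $\Gamma$ of a function $u$ with
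\[
\|u\|_{L^\infty}\le h,\qquad\|\nabla_\Gamma^ku\|_{L^\infty}\le C_k'\,h^{2^{-k}},
\]
where $C_k'$ depends only on $n$, $k$ and the constants $C_j$.
\end{cor}

\begin{proof}
Apply Lemma \ref{crossing} with $S=\Gamma$, $e=N_\Gamma(X)$, $\rho=L$ and $r=L/10$. It gives a unique point $X+u(X)N_\Gamma(X)\in\Sigma$ over each $X\in\Gamma$. Every point of $\Sigma$ arises in this way from its nearest point on $\Gamma$, and $|u|\le h$.

The function $u$ solves $d(X+uN_\Gamma)=0$, where $d$ is the signed distance to $\Sigma$. The derivative of the left side in $u$ has modulus at least $0.3$, and the derivatives of $N_\Gamma$, and of $d$ along $\Sigma$, are uniformly bounded. So the implicit function theorem bounds every $\nabla^ku$. Landau's inequality
\begin{equation}\label{landau}
\|\psi'\|_{L^\infty(\R)}^2\le4\,\|\psi\|_{L^\infty(\R)}\|\psi''\|_{L^\infty(\R)},
\end{equation}
applied along geodesics in parallel frames, gives $\|\nabla^ku\|^2\le C\|\nabla^{k-1}u\|\,\|\nabla^{k+1}u\|$ in the supremum norm. The claim follows by induction on $k$.
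\end{proof}

\section{Asymptotic Self-Similarity}\label{sec:self}

In this section we obtain the expander (Proposition \ref{limit}), check that it is asymptotic to the cone (Proposition \ref{end}), and then prove the two theorems.

\begin{prop}\label{limit}
Let $\{\Sigma_t\}_{t\ge T}$ be a MCF satisfying \eqref{star} for all $t\ge T>0$, where $\cC$ is a regular cone. Then there is an expander $\Gamma$ such that $\Gamma_t=\sqrt t\,\Gamma$ satisfies \eqref{star} for all $t>0$ and
\[
d_H\Big(\frac1{\sqrt t}\Sigma_t,\Gamma\Big)\le\Big(\frac Tt\Big)^{1/4}\qquad\text{for }t\ge T.
\]
\end{prop}

\begin{proof}
For $\lambda\ge1$, the flow $\Sigma^\lambda_t=\lambda^{-1}\Sigma_{\lambda^2t}$ satisfies \eqref{star} for $t\ge T/\lambda^2$, since $\cC$ is a cone. In particular, $d_H(\Sigma_t,\Sigma_t^\lambda)\le\sqrt t$ for $t\ge T$. Proposition \ref{separation}, applied to these two flows in both orders, gives
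\[
d_H(\Sigma_t,\Sigma^\lambda_t)\le(Tt)^{1/4}.
\]
Dividing by $\sqrt t$ and setting $t'=\lambda^2t$, we get \eqref{cauchy}. Closed sets are complete for the Hausdorff distance, so $\frac1{\sqrt t}\Sigma_t$ converges to a closed set $\Gamma$ at the stated rate. It follows that $\Sigma^\lambda_t\to\sqrt t\,\Gamma$ in the Hausdorff distance as $\lambda\to\infty$, for each $t>0$.

On the other hand, by \eqref{star} the flows $\Sigma^\lambda_t$ are locally single graphs with uniform bounds on all derivatives. By the Arzel\`a--Ascoli theorem, a subsequence converges locally smoothly for $t>0$ to a properly embedded MCF satisfying \eqref{star}. This flow must be $\{\sqrt t\,\Gamma\}$.
\end{proof}

It remains to examine the end of $\Gamma$. This amounts to showing that $\Gamma_t$ attains its initial value $\cC$ smoothly away from the vertex.

\begin{prop}\label{end}
Let $\Gamma$ be an expander such that $\Gamma_t=\sqrt t\,\Gamma$ satisfies \eqref{star} for all $t>0$, where $\cC$ is a regular cone. Then $\Gamma$ is asymptotic to $\cC$.
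\end{prop}

\begin{proof}
Fix $Z\in\cC\setminus\{O\}$. Choose coordinates $(x,y)\in\R^n\times\R$ centered at $Z$ with $T_Z\cC=\{y=0\}$. Near $Z$ the cone is the graph of some $g_0\in C_c^\infty(\R^n)$ with $Dg_0(0)=0$. If $r$ is small, then \eqref{transverse} holds for $S=\cC$, the vertical vector $e$, and all $X=(x,g_0(x))$ with $x\in Q=[-2r,2r]^n$. Apply Lemma \ref{crossing} with $\rho=L\sqrt t$ and $h=\frac12\sqrt t$. For small $t>0$, the part of $\Gamma_t$ in $\{x\in Q,\ |y-g_0(x)|\le r\}$ is then the graph of a function $f(\cdot,t)$ on $Q$ with
\[
|f-g_0|\le\sqrt t,\qquad|Df|\le4,\qquad|D^kf|\le C_k\,t^{-(k-1)/2}.
\]
The last bounds follow from the slope bound and \eqref{star}. The function $f$ solves
\[
\partial_tf=a^{ij}(Df)\,\partial_{ij}f,\qquad a^{ij}(p)=\delta_{ij}-\frac{p_ip_j}{1+|p|^2}.
\]

Let $g$ be a solution of the same equation with $g(\cdot,0)=g_0$ that is smooth up to $t=0$ (cf. \cite{EH1}). On $Q\times[0,t_1]$, with $t_1$ small, $w=f-g$ is continuous, vanishes at $t=0$, and satisfies $|w|\le1$. For $t>0$ it solves
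\[
\partial_tw=a^{ij}(Df)\,\partial_{ij}w+b\cdot Dw,
\]
where $b$ is bounded because $D^2g$ is. For any $\mu\ge\|b\|_{L^\infty}$, the function
\[
2e^{2\mu^2t-2\mu r}\sum_{i=1}^n\cosh(\mu x_i)
\]
is a positive supersolution, and it is at least $1$ on $\partial Q$. By the maximum principle it dominates $|w|$. Choosing $\mu=t^{-1/2}$, we find for small $t$ that
\[
|w(\cdot,t)|\le2n\,e^{2-r/\sqrt t}\qquad\text{on }Q'=[-r,r]^n.
\]
Each derivative of $w$ grows at most like a power of $1/t$. So the interpolation inequality $\|w\|_{C^k}^2\le C\|w\|_{C^0}\|w\|_{C^{2k}}$ on $Q'$ gives $\|w(\cdot,t)\|_{C^k(Q')}=O(t)$. Hence
\begin{equation}\label{initial}
\|f(\cdot,t)-g_0\|_{C^k(Q')}=O(t)\qquad\text{for every }k.
\end{equation}

Since $R^{-1}\Gamma=\Gamma_{R^{-2}}$ and $d_H(\Gamma_t,\cC)\to0$, this proves condition (1) of Definition \ref{conical}. Next cover the link $\cC\cap\partial B_1(O)$ by finitely many such neighborhoods. By \eqref{initial}, near the link $\Gamma_t$ is a normal graph over $\cC$ with $C^1$ norm $O(t)$. Dilating by $t^{-1/2}$ and recalling that $d_H(\Gamma,\cC)\le\frac12$, we see that outside a compact set $\Gamma$ is the normal graph of a function $u$ with $|u(Z)|=O(|Z|^{-1})$ and $|\nabla_\cC u(Z)|=O(|Z|^{-2})$. This is condition (2).
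\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take $\epsilon$ from Lemma \ref{reach}. Proposition \ref{estimates} gives $T$, \eqref{star} and \eqref{curvature}. Proposition \ref{limit} gives the expander $\Gamma$, which is asymptotic to $\cC$ by Proposition \ref{end}. For $t\ge T$, Corollary \ref{graph} applies to $\Gamma$ and $\frac1{\sqrt t}\Sigma_t$ with $h\le(T/t)^{1/4}$, and yields $u_t$ and its estimates.
\end{proof}

\begin{rem}
Entropy is lower semicontinuous under locally smooth convergence, so $E[\cC]\le E[\Gamma]\le\lim_{t\to\infty}E[\Sigma_t]$. With Lemma \ref{entropy}, this shows that $E[\Sigma_t]\to E[\cC]$ in the setting of Theorem \ref{main}, as conjectured in the introduction of \cite{G}.
\end{rem}

For the second theorem we need short time existence. A complete hypersurface with $|A|\le K$ starts a flow of immersions that satisfies $|A|\le2K$ for a time $c(n)K^{-2}$ (cf. Section 4 in \cite{EH2}). This flow is unique among flows of bounded curvature (cf. \cite{CY}), and it is the one meant in Theorem \ref{stability}.

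\begin{proof}[Proof of Theorem \ref{stability}]
Apply Lemma \ref{entropy} and Proposition \ref{estimates} to $\{\sqrt{1+t}\,\Gamma\}_{t\ge0}$ and let $t\to\infty$. We find that $E[\Gamma]<1+\epsilon$ and that $\Gamma_t$ satisfies \eqref{star} for all $t>0$. In particular $|A_\Gamma|\le\kappa$. The same holds for any expander $\Gamma'$ asymptotic to $\cC$. Proposition \ref{separation} with $T=1$ then gives $\sqrt t\,d_H(\Gamma,\Gamma')\le t^{1/4}d_H(\Gamma,\Gamma')$ for $t\ge1$, so $\Gamma'=\Gamma$.

\emph{Step 1: long time existence.} Extend $vN_\Gamma$ constantly along normal lines, and multiply it by a cut-off function of the distance to $\Gamma$. This gives a vector field $W$ on $\R^{n+1}$ with Lipschitz constant $\eta\le C(n)\delta$. For small $\delta$, the map $\Psi=\mathrm{id}+W$ is a diffeomorphism that takes $\Gamma$ to $\tilde\Sigma_1$ and changes distances by factors between $1-\eta$ and $1+\eta$. Thus
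\[
F_{\Psi(P),s}(\tilde\Sigma_1)\le\Big(\frac{1+\eta}{1-\eta}\Big)^nF_{P,\,s/(1-\eta)^2}(\Gamma),
\]
and $E[\tilde\Sigma_1]\le1+2\epsilon$ if $\delta$ is small in terms of $n$ and $\kappa$.

Since $|A_{\tilde\Sigma_1}|\le C(n,\Lambda)$, the flow exists with bounded curvature for a time depending only on $n$ and $\Lambda$. As long as its curvature is bounded, it is proper. It is also embedded, since by \eqref{huisken} a double point would force $E[\tilde\Sigma_1]\ge2$. So Lemma \ref{reach} gives $\reach\tilde\Sigma_t\ge2L\sqrt{t-1}$. The flow therefore exists for all $t\ge1$, and $\sqrt t\,|A_{\tilde\Sigma_t}|\le K$ for some $K=K(n,\Lambda)$.

\emph{Step 2: convergence.} Lemma \ref{reach}, applied to both flows from time $1$, gives $d_H(\tilde\Sigma_t,\Gamma_t)\le\delta+\frac1{50}\sqrt{t-1}\le\sqrt t$. By Proposition \ref{separation}, the signed distance $d$ to $\Gamma_t$ satisfies $|d|\le\delta t^{1/4}$ on $\tilde\Sigma_t$. Along unit speed geodesics of $\tilde\Sigma_t$ we have $|d''|\le(1+K)/\sqrt t$. Hence \eqref{landau} gives $|\nabla_{\tilde\Sigma_t}d|^2\le4\delta(1+K)<1$ when $\delta$ is small.

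This means that $\tilde\Sigma_t$ is transverse to the normal lines of $\Gamma_t$. The nearest point projections thus define a proper local diffeomorphism from the track of $\{\tilde\Sigma_t\}_{t\ge1}$ to that of $\{\Gamma_t\}_{t\ge1}$. It is a covering map and is bijective at $t=1$, so it is bijective. Consequently every $\frac1{\sqrt t}\tilde\Sigma_t$ is the normal graph over $\Gamma$ of a function $w_t$ with $|w_t|\le\delta t^{-1/4}$. For $t\ge2$, the hypotheses of Corollary \ref{graph} hold by Step 1 and Theorem \ref{white}, so all derivatives of $w_t$ tend to zero as well.
\end{proof}

\end{document}
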